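\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Alphatheorem}{Theorem}
\renewcommand{\theAlphatheorem}{\Alph{Alphatheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}

\title[Fuchsian polyhedra by a maximum principle]{Fuchsian polyhedra in Lorentzian space-forms\\ by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed surface of genus $>1$ with a metric of constant curvature $K\in\{-1,0,1\}$ and cone angles $>2\pi$. If $K=1$, suppose that its contractible closed geodesics are longer than $2\pi$. By a theorem of Fillastre, due to Schlenker for $K=1$, this metric is realised by exactly one convex Fuchsian polyhedron in the Lorentzian space-form of curvature $K$.

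We give an elementary proof for the three curvatures at once. The metric stays fixed, and the only unknowns are the heights of the vertices. Uniqueness is a maximum principle. Existence is obtained by raising the vertices as far as possible, as in Volkov's proof of Alexandrov's theorem on convex caps.
\end{abstract}

\maketitle

\section{Definitions and statements}

\subsection{Metrics with conical singularities.}

Throughout, $K\in\{-1,0,1\}$ and $S$ is a closed connected oriented surface of genus $>1$. We write $\Pi$ for the hyperbolic plane, the Euclidean plane or the unit sphere, and $M_K^-$ for the three-dimensional anti-de Sitter, Minkowski or de Sitter space, according as $K=-1$, $0$ or $1$.

A metric $g$ on $S$ has \emph{curvature $K$ and conical singularities of negative singular curvature} if it is locally isometric to $\Pi$ outside a finite set $V$, and near each $x\in V$ to a cone of curvature $K$ and total angle $\theta_x>2\pi$. A \emph{closed geodesic} is a non-constant closed curve which is locally shortest. It need not be simple, and it may pass through points of $V$ if it leaves an angle $\geq\pi$ on both sides.

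\subsection{Fuchsian polyhedra.}

Fix a point $c_K\in M_K^-$, and let $\Omega$ be its open future-cone. For $K=-1$, this means the region swept out by the future time-like geodesics from $c_K$ before they meet again. A \emph{Fuchsian group} is a discrete group of isometries of $M_K^-$ which preserves orientation and time orientation, fixes $c_K$, and acts freely and cocompactly on the future unit vectors at $c_K$.

A \emph{convex Fuchsian polyhedron} is a pair $(P,F)$, where $F$ is a Fuchsian group and $P\subset\Omega$ is an $F$-invariant, locally finite polyhedral surface with space-like faces, which bounds in $\Omega$ an intersection of half-spaces. It \emph{realises} $g$ if $P/F$, with its induced metric, is isometric to $(S,g)$, the vertices corresponding to the points of $V$.

\begin{Alphatheorem}[\cite{Fil}; \cite{Sch1} for part 1)]\label{thm:main}
Let $g$ be a metric on $S$ of curvature $K$ with conical singularities of negative singular curvature. In each of the following cases $g$ is realised by a convex Fuchsian polyhedron of $M_K^-$, which is unique up to global isometries:
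\begin{itemize}
\item[1)] $K=1$, and every contractible closed geodesic of $g$ has length $>2\pi$;
\item[2)] $K=0$;
\item[3)] $K=-1$.
\end{itemize}
\end{Alphatheorem}

This is the higher genus counterpart of the theorems of Alexandrov \cite{Ale} and Rivin--Hodgson \cite{RH}. Its smooth version is due to Labourie and Schlenker \cite{LS}. The purpose of this paper is to prove it in a simpler way.

\subsection{Outline of the proof --- organisation of the paper.}

Give a height, that is a distance from $c_K$, to each vertex of a triangulation of $(S,g)$. Each triangle can then be placed in $\Omega$ and projected from $c_K$ onto a hyperbolic triangle. The projections glue together into a hyperbolic cone metric on $S$, with an angle $\omega_x$ at each $x\in V$. We consider only those heights and triangulations for which adjacent triangles meet convexly. Such data define a Fuchsian polyhedron exactly when all the $\omega_x$ equal $2\pi$.

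The proof rests on one fact: raising the other vertices cannot increase $\omega_x$. For uniqueness, we slide one solution upwards until it touches another from above, and compare the angles at the vertex of contact. For existence, we start from very small heights, for which the $\omega_x$ are close to $0$, and take the highest configuration with all $\omega_x\leq2\pi$.

Section~\ref{sec:back} contains the preliminaries. Uniqueness is proved in Section~\ref{sec:rigid} and existence in Section~\ref{sec:real}, except for an upper bound on the heights, which is the subject of Section~\ref{sec:comp}.

\subsection{Earlier proofs and sources.}

The proofs in \cite{Sch1,Fil} follow Alexandrov's deformation method, as does Prosanov's generalisation \cite{Pro} of part 1). The argument of \cite{Fil} requires the infinitesimal rigidity theorem of \cite{Sch2} and its transfer by Pogorelov maps, the topology of spaces of polyhedra and of cone metrics, and compactness criteria in Teichm\"uller space. For $K=1$ it also passes through smooth metrics, following \cite{RH}. Brunswic \cite{Bru} gave a variational proof of part 2), and of an extension to spacetimes with particles, by studying a discrete Hilbert--Einstein functional on the domain of admissible heights. Fillastre and Izmestiev \cite{FI} treated the analogue of part 1) on the torus variationally. None of these tools or results is used below. Beyond plane geometry and the topology of surfaces, the proof is self-contained.

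Several ideas are borrowed. Volkov \cite{Vol} constructed Euclidean convex caps by maximising the sum of the heights among singular caps with angles $\leq2\pi$, and our existence proof follows his scheme. It is akin to the Perron method for circle packings \cite{BS}. Singular polyhedra are described by convex functions and modified by flips in \cite{Izm,BI}, and in Minkowski space in \cite{Bru}, which is the closest earlier work. Lemma~\ref{lem:order} and the flip in Lemma~\ref{lem:raise} are modelled on \cite{Izm}. The two lemmas of Subsection~\ref{sub:tri} are standard, see \cite{Thu2,FI}. The Euler characteristic count in Subsection~\ref{sub:ds} adapts Thurston's argument for circle patterns \cite[Section 13.7]{Thu1}. What we add is the observation that Volkov's scheme works in the three Lorentzian space-forms, together with the arguments that make it work and yield uniqueness, chiefly Lemma~\ref{lem:cone}, Theorem~\ref{thm:comp} and the end of Subsection~\ref{sub:ds}.

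\subsection{Convention.}

The metric $g$ is fixed and satisfies the hypotheses of Theorem~\ref{thm:main}. Triangles are geodesic and non-degenerate, and spherical ones lie in an open hemisphere. A \emph{triangulation} of $(S,g)$ has vertex set exactly $V$; loops and multiple edges are allowed. Geodesics have unit speed.

\section{Backgrounds}\label{sec:back}

\subsection{A projective model.}

Let $\R^3_1$ be Minkowski space, with time coordinate $X_3$, and let $\Hy\subset\R^3_1$ be the upper unit hyperboloid. We regard $M_K^-$ as the set of $(X,x_4)\in\R^3_1\times\R$ with $K\|X\|^2+x_4^2=1$, endowed with the metric $\|dX\|^2+K\,dx_4^2$. For $K=0$ we keep only the sheet $x_4=1$. We take $c_K=(0,1)$. Put
\[
s(t)=\sin t,\quad t,\quad \sinh t\qquad\text{for}\quad K=-1,\ 0,\ 1.
\]
Then $\Omega$ is parametrised by $(t,y)\mapsto(s(t)y,s'(t))$, where $y\in\Hy$ and $t>0$, with $t<\pi$ if $K=-1$. Its metric is
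\begin{equation}\label{eq:metric}
-dt^2+s(t)^2\,\mathrm{can}_{\Hy}.
\end{equation}
We call $t$ the \emph{height}. Isometries of $\Hy$, acting on $y$, extend to global isometries of $M_K^-$, and Fuchsian groups act in this way.

Dividing by $X_3$ gives a projective chart $(z,\zeta)\in D\times\R$ of $\Omega$. Here $D$ is the unit disc, $z$ is the image of $y$ in the Klein model, and
\begin{equation}\label{eq:zeta}
\zeta=\frac{s'(t)}{s(t)}\sqrt{1-|z|^2}.
\end{equation}
Planes and half-spaces are affine in this chart. Vertical lines are time-like, and along them $\zeta$ is a decreasing function of $t$.

\subsection{Description of Fuchsian polyhedra.}

\begin{lemma}\label{lem:graph}
Let $(P,F)$ be a convex Fuchsian polyhedron with $P/F$ compact and connected. Either $K=-1$ and $P=\{t=\pi/2\}$, or, up to a global isometry, $P$ is the graph of a positive concave function $\zeta$ on $D$ and has compact faces.
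\end{lemma}

\begin{proof}
The height has compact range on $P$, and every $F$-orbit in $D$ accumulates on all of $\partial D$. By \eqref{eq:zeta}, the closure of $P$ in $\R^3$ contains $\partial D\times\{0\}$. The plane of a face is not vertical, so it is the graph of an affine function $l$. If $P$ lies below this plane, then $l\geq0$ on $\partial D$, so $l>0$ on $D$ or $l\equiv0$. If $P$ lies above it, then $l<0$ on $D$ or $l\equiv0$.

Hence each face lies in one of the invariant sets $\{\zeta>0\}$, $\{\zeta=0\}$, $\{\zeta<0\}$. As $P/F$ is connected, all the faces lie in the same one. The last two cases occur only for $K=-1$, and the isometry $x_4\mapsto-x_4$ reduces the third to the first. So we may assume that $P$ lies below the planes of all its faces. Then $P$ projects injectively to $D$. The image is open by invariance of domain and closed since $P/F$ is compact. Thus $P$ is the graph of a concave function on $D$, which is either zero or positive.

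In the positive case, $\zeta/\sqrt{1-|z|^2}$ stays between two positive constants. An affine function cannot do so along a segment ending on $\partial D$. The faces, being convex and closed, are therefore compact.
\end{proof}

If $V=\emptyset$, then $K=-1$ by the Gauss--Bonnet formula. The plane $\{t=\pi/2\}$, with the group uniformising $g$, is then a realisation, and it is the only one since compact faces have vertices. From now on $V\neq\emptyset$.

\subsection{Heights on a triangle.}

Set $\Phi(t)=\int_0^ts$, so that $s^2=2\Phi+K\Phi^2$. On $\Omega$, the function $\Phi(t)$ coincides with $1-x_4$, $-\frac12\|X\|^2$ or $x_4-1$, for $K=-1,0,1$. Along space-like geodesics of $M_K^-$, these functions satisfy
\begin{equation}\label{eq:ode}
u''+Ku+1=0 .
\end{equation}
Let $J=(0,1)$ if $K=-1$, and $J=(0,\infty)$ otherwise. This is the range of $\Phi(t)$ on $\Omega\cap\{\zeta>0\}$.

Call a function on a convex subset of $\Pi$ \emph{planar} if it satisfies \eqref{eq:ode} along geodesics, and \emph{linear} if it satisfies $a''+Ka=0$. In the usual models of $\Pi$ in $\R^3$, linear functions are restrictions of linear forms. Planar functions are those of the form $a+1$, $a-\frac12|\cdot|^2$ or $a-1$, for $K=-1,0,1$, with $a$ linear.

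On a triangle, a function of either kind is determined by its values at the vertices, and these are arbitrary. A linear function which is positive (or non-negative) at the vertices is so on the whole triangle. If $u$ is planar with values in $J$ at the vertices, then the linear function $1+Ku$ is positive. So $u$ is concave by \eqref{eq:ode}, and takes all its values in $J$.

\begin{lemma}\label{lem:triangle}
Let $u$ be a planar function with values in $J$ on a triangle $(\Delta,g)$ of $\Pi$, and let $f=\Phi^{-1}(u)$. There is an isometry from $\Delta$ to a space-like triangle of $\Omega$ under which $f$ becomes the height. The metric
\begin{equation}\label{eq:h}
h_u=\frac{g+df^2}{s(f)^2}
\end{equation}
makes $\Delta$ a hyperbolic triangle with geodesic sides.
\end{lemma}

\begin{proof}
Choose $p\in\Delta$, a point of $\Omega$ of height $f(p)$, and at this point a linear isometry $I$ from $(T_p\Pi,g+df^2)$ to $\partial_t^\perp$. The map $\xi\mapsto I(\xi)+df(\xi)\partial_t$ is isometric for $g$, so it is the differential of a totally geodesic isometric embedding of $\Pi$ in $M_K^-$. Along the geodesics from $p$, the functions $u$ and $\Phi(t)$ solve \eqref{eq:ode} with the same initial data, so they agree. As $2u+Ku^2>0$ on $\Delta$, the image of $\Delta$ does not meet the boundary of $\Omega$, and so lies in $\Omega$. By \eqref{eq:metric}, $h_u$ is the pull-back of $\mathrm{can}_{\Hy}$ by the projection to $\Hy$. This projection is vertical in our chart, so it sends triangles to triangles.
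\end{proof}

A continuous function which is smooth on each side of an edge is \emph{convex across} the edge if the sum of its two inward normal derivatives is $\geq0$, and \emph{bent} along it if this sum is $>0$. Suppose that its two expressions are both planar or both linear. After unfolding, they differ by a linear function vanishing on the edge. So the sum has the same sign at all points of the edge, endpoints included, and it vanishes only if the two expressions coincide.

If $f$ has derivative $p$ along the edge and inward normal derivative $m$ for the metric $g$, then its inward normal derivative for $g+df^2$ is
\begin{equation}\label{eq:sigma}
\sigma(p,m)=\frac{m}{\sqrt{(1+p^2)(1+p^2+m^2)}} .
\end{equation}
This is odd and increasing in $m$. Hence convexity of $f$ across an edge has the same meaning for $g$ and for $g+df^2$.

We shall also use the one-dimensional maximum principle, in the following form.
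\begin{itemize}
\item[(MP)] Let $w$ be continuous on a segment, of length $<\pi$ if $K=1$. Suppose that $w''+Kw=0$ except at finitely many points, where $w'$ jumps upwards. If $w\leq0$ at both ends, then $w\leq0$.
\end{itemize}

\subsection{Triangulations.}\label{sub:tri}

\begin{lemma}\label{lem:finite}
Let $L>0$, with $L\leq\pi$ if $K=1$. Only finitely many geodesic segments of length $<L$ have their ends in $V$ and their interior in $S\setminus V$.
\end{lemma}

\begin{proof}
Follow a geodesic $\gamma$ from $x\in V$ in a direction $\xi$ for time $L$, leaving an angle $\pi$ on the left at each singular point met. A thin strip on the left of $\gamma$ develops along a geodesic of $\Pi$ and has no singular point off $\gamma$. A geodesic starting slightly to the left of $\xi$ stays in this strip, and off $\gamma$, at all times in $(0,L)$; here we use $L\leq\pi$ when $K=1$. The same holds on the right. So the initial directions of our segments have no accumulation point.
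\end{proof}

The next lemma provides the Delaunay triangulation.

\begin{lemma}\label{lem:delaunay}
There are a triangulation of $(S,g)$ and a continuous function $b$ on $S$ which is planar on the triangles, convex across the edges, zero on $V$ and positive elsewhere.
\end{lemma}

\begin{proof}
An \emph{empty disc} is a closed disc $B\subset\Pi$ with a continuous map $\iota\colon B\to S$ which, on the interior, is an orientation preserving local isometry into $S\setminus V$. Its radius is at most $R=\max\operatorname{dist}(\cdot,V)$. If $K=1$, then $R<\pi/2$. Otherwise there would be an empty hemisphere. Its boundary would be a contractible closed curve of length $2\pi$ with angle $\pi$ on one side, hence at least $\pi$ on the other, that is a geodesic.

Let $H(B)$ be the convex hull of the finite set $\iota^{-1}(V)\subset\partial B$. Let $b_B$ be the planar function on $\Pi$ which vanishes on $\partial B$; it is positive inside $B$ and negative outside. Define $b(x)$ as the maximum of $b_B(y)$ over all empty discs and all $y\in\iota^{-1}(x)$. For $x\notin V$ this maximum is positive, and is attained by the Arzel\`a--Ascoli theorem.

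At such a maximum, $y\in H(B)$. If not, choose a linear function $a$ with $a(y)>0$ and $a<0$ on $H(B)$. For small $\epsilon>0$, the disc $B'=\{b_B+\epsilon a\geq0\}$ is close to $B$, and near $\iota^{-1}(V)$ it is contained in the interior of $B$. So $\iota$ extends to make $B'$ an empty disc, and $b_{B'}(y)=b_B(y)+\epsilon a(y)$ is larger.

Conversely, let $y\in H(B)$ be interior to $B$, and let $y'$ be an interior point of an empty disc $(B',\iota')$ with $\iota'(y')=\iota(y)$. Move $B'$ so that $y'=y$ and $\iota'=\iota$ near $y$, hence on $B\cap B'$. No vertex of $H(B)$ is interior to $B'$, and vice versa. So the linear function $b_B-b_{B'}$ is $\geq0$ on $H(B)$ and $\leq0$ on $H(B')$. It follows that $b\circ\iota=b_B$ on $H(B)$. It also follows that, if $y\in H(B')$, then either $B=B'$ or $y$ lies on a common side of $H(B)$ and $H(B')$.

The hulls thus cover $S$ and meet only along sides and vertices. Their sides have length $\leq2R$, so by Lemma~\ref{lem:finite} there are finitely many hulls, and the two-dimensional ones tile $S$. Near a side, $b$ is by definition at least as large as each of its two expressions, so it is convex across the side. We finish by cutting the polygons along diagonals.
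\end{proof}

\section{Fuchsian rigidity}\label{sec:rigid}

\subsection{Admissible functions.}

\begin{definition}
A continuous function $u\colon S\to J$ is \emph{admissible} if, for some triangulation $T$, it is planar on the triangles and convex across the edges. We then say that $T$ is \emph{adapted} to $u$.
\end{definition}

By Lemma~\ref{lem:triangle}, formula \eqref{eq:h} then defines a hyperbolic metric $h_u$ on $S$, with conical singularities in $V$. We denote by $\omega_x(u)$ its total angle at $x\in V$, and we call $u$ a \emph{solution} if $\omega_x(u)=2\pi$ for all $x\in V$.

\begin{proposition}\label{prop:dict}
Each solution determines a convex Fuchsian polyhedron realising $g$. Up to global isometries, every convex Fuchsian polyhedron realising $g$ is obtained in this way.
\end{proposition}

\begin{proof}
If $u$ is a solution, then $h_u$ has no singularity, so $(S,h_u)=\Hy/F$ for a Fuchsian group $F$. Lift $f=\Phi^{-1}(u)$ to $\Hy$, and let $P\subset\Omega$ be the graph $t=f(y)$. It is $F$-invariant, and its induced metric is $-df^2+s(f)^2h_u=g$. By Lemma~\ref{lem:triangle} it is made of space-like triangles. In the chart it is therefore the graph of a piecewise affine function $\zeta$ on $D$.

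By \eqref{eq:sigma} and \eqref{eq:zeta}, $u$ is convex across an edge if and only if $-\zeta$ is. Hence $\zeta$ is concave on segments avoiding the vertices, and by continuity on $D$. So $P$ is convex. Each point of $V$ is a true vertex, because $\theta_x\neq2\pi$.

Conversely, let $(P,F)$ realise $g$. Put it in the position given by Lemma~\ref{lem:graph}, and cut its faces invariantly along diagonals. The function $u=\Phi(t)$ descends to $S$, has values in $J$, and is planar on the triangles by \eqref{eq:ode}. For $K=1$, these lie in open hemispheres since $1+u$ is linear and positive. By the equivalence above, $u$ is admissible. The projection is an isometry from $(S,h_u)$ to $\Hy/F$, so $u$ is a solution, and $(P,F)$ is the polyhedron that it determines.
\end{proof}

It remains to show that there is exactly one solution.

\subsection{Convex cones.}

Let $(\C,g_0)$ be a Euclidean cone of total angle $\theta>2\pi$. A \emph{slope function} is a continuous function $\varphi$ on $\C$ with the following property: finitely many rays cut $\C$ into sectors of angle $<\pi$, on each of which $\varphi$ is a linear form, and $\varphi$ is convex across these rays. Let $\omega(\varphi)$ be the total angle of the Euclidean cone $(\C,g_0+d\varphi^2)$. In particular $\omega(0)=\theta$.

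Consider a sector of angle $\alpha$, and let $p,q$ be the values of $\varphi$ at the unit vectors of its sides. Its angle $\beta$ for $g_0+d\varphi^2$ is given by
\begin{equation}\label{eq:beta}
\cos\beta=\frac{\cos\alpha+pq}{\sqrt{(1+p^2)(1+q^2)}} .
\end{equation}

If $u$ is admissible and $x\in V$, the directional derivative $d_xu$ is a slope function on the tangent cone at $x$. Since $h_u$ is conformal to $g+df^2$, we have
\begin{equation}\label{eq:slope}
\omega_x(u)=\omega(\varphi_x(u)),\qquad\text{where}\quad
\varphi_x(u)=d_xf=\frac{d_xu}{\sqrt{2u(x)+Ku(x)^2}} .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\varphi$ and $\widetilde\varphi$ be slope functions on $\C$.
\begin{itemize}
\item[a)] If $\varphi\leq\widetilde\varphi$, then $\omega(\varphi)\geq\omega(\widetilde\varphi)$.
\item[b)] If $\omega(\varphi)=2\pi$, then $\omega(\mu\varphi)>2\pi$ for $0\leq\mu<1$.
\item[c)] If $\omega(\varphi)\leq2\pi$, then $\varphi$ is not linear on any sector of angle $\pi$.
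\end{itemize}
\end{lemma}

\begin{proof}
a) In \eqref{eq:beta}, the inward normal derivative of $\varphi$ along the first side is $m=(q-p\cos\alpha)/\sin\alpha$. We compute
\[
\sin\beta=\frac{\sin\alpha\,\sqrt{1+p^2+m^2}}{\sqrt{(1+p^2)(1+q^2)}},\qquad
\frac{\partial\cos\beta}{\partial p}=\frac{m\sin\alpha}{(1+p^2)^{3/2}(1+q^2)^{1/2}},
\]
whence $\partial\beta/\partial p=-\sigma(p,m)/\sqrt{1+p^2}$. Adding the contributions of the two sectors adjacent to a ray gives
\[
\frac{\partial\omega}{\partial p}=-\frac{\sigma(p,m_1)+\sigma(p,m_2)}{\sqrt{1+p^2}}\leq0,
\]
because $m_1+m_2\geq0$. Now use the same rays for $\varphi$ and $\widetilde\varphi$. The segment from $\varphi$ to $\widetilde\varphi$ consists of slope functions, and along it no value $p$ decreases. So $\omega$ does not increase.

b) Identify $(\C,g_0+d\varphi^2)$ with the Euclidean plane $(\R^2,|dz|^2)$. By \eqref{eq:sigma}, $\varphi$ becomes a convex homogeneous function on $\R^2$. It is thus the support function of the convex hull $Q$ of its gradients. Since $g_0=|dz|^2-d\varphi^2$ is positive definite, $Q\subset D$.

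Put $\nu=\sqrt{1-\mu^2}$. The metric $g_0+\mu^2d\varphi^2=|dz|^2-\nu^2d\varphi^2$ is induced on the graph of $\nu\varphi$ in $\R^3_1$, which is a convex space-like cone. The unit normals to its faces are the vertices of a convex hyperbolic polygon, namely $\nu Q$ in the Klein model. Each face is the normal cone of this polygon at the corresponding vertex, so the angles of the faces are its exterior angles. By the Gauss--Bonnet formula,
\[
\omega(\mu\varphi)=2\pi+\operatorname{area}_{\Hy}(\nu Q).
\]
This also holds when $Q$ is a point or a segment, the graph being then a plane or two half-planes. Taking $\mu=0$ shows that $Q$ has area $\theta-2\pi>0$. So $Q$ has interior points, and $\nu Q$ has positive area for every $\nu>0$.

c) Since $\omega(0)>2\pi$, there is $\mu\in(0,1]$ with $\omega(\mu\varphi)=2\pi$. Replacing $\varphi$ by $\mu\varphi$, we are in the situation of b). A sector of angle $\pi$ on which $\varphi$ is linear would be a half-plane of $\R^2$. But $Q$ has interior points, so $\varphi(z)+\varphi(-z)>0$ for all $z\neq0$.
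\end{proof}

\subsection{The maximum principle.}

\begin{lemma}\label{lem:order}
Let $u,v$ be admissible, with $u\leq v$ on $V$. Then $u\leq v$ on $S$. If moreover $u(x)=v(x)$ at some $x\in V$, then $\omega_x(u)\geq\omega_x(v)$.
\end{lemma}

\begin{proof}
Take a triangulation adapted to $v$. Apply (MP) to $u-v$, first on its edges and then on segments crossing its triangles. This gives $u\leq v$. If $u(x)=v(x)$, then $\varphi_x(u)\leq\varphi_x(v)$ by \eqref{eq:slope}, and Lemma~\ref{lem:cone}~a) applies.
\end{proof}

Let $v$ be an admissible function, or the function $b$ of Lemma~\ref{lem:delaunay}. For $\tau\in J$, put
\[
v_\tau=v+\tau(1+Kv)=(1+K\tau)v+\tau .
\]
This function is planar on the same triangles as $v$, and convex across the edges. It has values in $J$, since $1+Kv_\tau=(1+K\tau)(1+Kv)$. So it is admissible, and it increases with $\tau$. From the identity
\[
2v_\tau+Kv_\tau^2=(1+K\tau)^2(2v+Kv^2)+2\tau+K\tau^2
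\]
we obtain
\begin{equation}\label{eq:slide}
\varphi_x(v_\tau)=\frac{d_xv}{\sqrt{2v(x)+Kv(x)^2+\rho(\tau)^2}},\qquad
\rho(\tau)=\frac{\sqrt{2\tau+K\tau^2}}{1+K\tau}>0 .
\end{equation}

\begin{Alphatheorem}\label{thm:comp}
Let $v$ be a solution, and let $u$ be admissible with $\omega_x(u)\leq2\pi$ for all $x\in V$. Then $u\leq v$. In particular, there is at most one solution.
\end{Alphatheorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:order}, the number $\tau=\max_V\,(u-v)/(1+Kv)$ is positive. It belongs to $J$, because $u<1$ when $K=-1$. We have $u\leq v_\tau$ on $V$, with equality at some $x$. By \eqref{eq:slide}, $\varphi_x(v_\tau)=\mu\,\varphi_x(v)$ with $0<\mu<1$. Lemma~\ref{lem:order} and Lemma~\ref{lem:cone}~b) give $\omega_x(u)\geq\omega_x(v_\tau)>2\pi$, a contradiction.
\end{proof}

\section{Realisation of metrics}\label{sec:real}

\subsection{The set of subsolutions.}

Let $\U$ be the set of admissible functions $u$ such that $\omega_x(u)\leq2\pi$ for all $x\in V$.

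\begin{lemma}\label{lem:start}
For small $\tau>0$, the function $b_\tau$ belongs to $\U$.
\end{lemma}

\begin{proof}
Along each edge from $x$, the function $b$ is positive and strictly concave, and $b(x)=0$. So $d_xb$ is positive in the direction of each edge. By \eqref{eq:slide}, $\varphi_x(b_\tau)=d_xb/\rho(\tau)$, and $\rho(\tau)\to0$ as $\tau\to0$. Hence $p,q\to+\infty$ in \eqref{eq:beta} for every sector, and $\omega_x(b_\tau)\to0$.
\end{proof}

The following statement is proved in Section~\ref{sec:comp}.

\begin{proposition}\label{prop:compact}
Only finitely many triangulations are adapted to elements of $\U$, and there is $\tau_1\in J$ such that $u\leq\tau_1$ on $V$ for all $u\in\U$.
\end{proposition}

\subsection{Raising a vertex.}

\begin{lemma}\label{lem:raise}
Let $u\in\U$ and $x\in V$, with $\omega_x(u)<2\pi$. Then some element of $\U$ is larger than $u$ at $x$ and equal to $u$ on $V\setminus\{x\}$.
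\end{lemma}

\begin{proof}
For a triangulation $T$, let $\psi_T$ be the function which is linear on its triangles, equal to $1$ at $x$, and equal to $0$ at the other vertices. Among the finitely many triangulations adapted to $u$, choose one, $T$, which minimises $\int_S\psi_T$. We claim that $\psi_T$ is convex across every edge $e$ along which $u$ is not bent.

The two sides of $e$ belong to different triangles, since gluing together two sides of one triangle would produce a cone angle $<\pi$. These triangles unfold to a quadrilateral on which $u$ is planar. By Lemma~\ref{lem:cone}~c), its angles at the ends of $e$ are $<\pi$. So it is strictly convex, and replacing $e$ by the other diagonal gives a triangulation $T'$ which is also adapted to $u$.

Suppose that $\psi_T$ is not convex across $e$. On the quadrilateral it is then the minimum of two distinct linear functions. Each of them is $\geq\psi_{T'}$ at the four corners, hence on the quadrilateral. So $\psi_{T'}\leq\psi_T$. The two functions differ, as only $\psi_T$ has a crease along $e$. This contradicts the choice of $T$ and proves the claim.

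For small $\epsilon>0$, the function $u+\epsilon\psi_T$ is therefore convex across all the edges of $T$, and it is admissible. Its angle at $x$ is $<2\pi$ by continuity. Its angles at the other vertices are at most those of $u$, by Lemma~\ref{lem:order}. So it belongs to $\U$.
\end{proof}

\subsection{Final steps.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:start}, there is $\tau_0\in J$ such that the set
\[
\U_0=\{u\in\U : u\geq\tau_0\text{ on }V\}
\]
is not empty. Take a sequence in $\U_0$ along which $\sum_{x\in V}u(x)$ tends to its supremum. By Proposition~\ref{prop:compact}, we may assume that one triangulation is adapted to all its terms, and that their values on $V$ converge in $[\tau_0,\tau_1]\subset J$. For a fixed triangulation, convexity across the edges and the inequalities $\omega_x\leq2\pi$ are closed conditions. So the supremum is attained at some $u\in\U_0$.

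By Lemma~\ref{lem:raise}, $u$ is a solution. It is the only one by Theorem~\ref{thm:comp}, and we conclude by Proposition~\ref{prop:dict}.
\end{proof}

\section{Compactness}\label{sec:comp}

We now prove Proposition~\ref{prop:compact}.

\subsection{Compactness in the anti-de Sitter and Minkowski spaces.}

Let $K\leq0$. As $\tau\to\sup J$, we have $\rho(\tau)\to\infty$, so $\omega_x(b_\tau)\to\theta_x>2\pi$ by \eqref{eq:slide}. Choose $\tau_1\in J$ such that $\omega_x(b_\tau)>2\pi$ for all $x\in V$ and all $\tau\geq\tau_1$.

Let $u\in\U$, and let $\tau=u(x)$ be its largest value on $V$. Since $b_\tau=\tau$ on $V$, Lemma~\ref{lem:order} gives $\omega_x(b_\tau)\leq\omega_x(u)\leq2\pi$. Hence $\tau<\tau_1$.

By the same lemma, $u\leq\Lambda$ on $S$, where $\Lambda=\max b_{\tau_1}\in J$. Along an edge of a triangulation adapted to $u$, we have $0<u\leq\Lambda$ and $u''\leq-(1+K\Lambda)<0$. The squared length of the edge is thus at most $8\Lambda/(1+K\Lambda)$. By Lemma~\ref{lem:finite}, there are finitely many such triangulations.

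\subsection{Compactness in the de Sitter space.}\label{sub:ds}

Let $K=1$. All edges are shorter than $\pi$, so there are finitely many triangulations by Lemma~\ref{lem:finite}. Suppose that $u_k\in\U$ and $\lambda_k=\max_V(1+u_k)\to\infty$. We shall find a contractible closed geodesic of length $\leq2\pi$.

Passing to a subsequence, we may assume that one triangulation $T$ is adapted to all the $u_k$, and that $(1+u_k)/\lambda_k$ converges to a function $w$. This function is non-negative, not identically zero, linear on the triangles and convex across the edges. Let $W$ be a connected component of $\{w>0\}$. It is a union of open cells of $T$, so $A=S\setminus W$ is a subcomplex.

Let $N$ be the number of vertices in $W$, and $n_j$ the number of triangles with exactly $j$ corners in $W$. In a triangle with exactly one such corner, $w$ vanishes on the opposite side. Let $L$ be the sum of the lengths of these $n_1$ sides.

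\smallskip
\textit{The limit angles.} At a vertex $x\in W$, formula \eqref{eq:slope} gives
\[
\varphi_x(u_k)=\frac{d_xu_k}{\sqrt{(1+u_k(x))^2-1}}\longrightarrow\frac{d_xw}{w(x)} .
\]
So the total angle at $x$ of the metric $g+dw^2/w^2$ is at most $2\pi$.

Place a triangle meeting $W$ on the unit sphere of $\R^3$, so that $w$ becomes a linear form. The central projection $p\mapsto p/w(p)$ onto the affine plane $\{w=1\}$ pulls the Euclidean metric back to $w^{-2}(g+dw^2/w^2)$, so it displays the angles in question. The part of the triangle lying in $W$ is sent to a Euclidean triangle, a half-strip or an infinite sector, according as three, two or one of its corners lie in $W$. In the first two cases, the angles at these corners add up to $\pi$. In the last case, the sides of the sector are parallel to the position vectors of the other two corners, so its angle is the length of the opposite side. Summing, we get
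\begin{equation}\label{eq:count}
\pi(n_2+n_3)+L\leq2\pi N .
\end{equation}

\smallskip
\textit{The set $W$ is a disc.} Glue the triangles meeting $W$ along the edges contained in $W$. The result is a compact connected surface $\overline W$, whose boundary has $n_1$ edges, $n_1$ vertices and length $L$. The set $W$ is the interior of $\overline W$ minus some number $r\geq0$ of vertices at which $w=0$. The number of interior edges is $n_1+\frac32(n_2+n_3)$, so
\[
\chi(\overline W)=N+r-\tfrac12(n_2+n_3).
\]
Thus \eqref{eq:count} reads $L\leq2\pi(\chi(\overline W)-r)$. If $\overline W$ had no boundary, it would be $S$, and the right-hand side would be negative. So $L>0$. This forces $\overline W$ to be a disc, with $r=0$ and $L\leq2\pi$.

The angles of $\overline W$ along its boundary are all $\geq\pi$. Otherwise, on a short segment cutting a corner, $w$ would be zero at the ends and positive in between, contrary to (MP).

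\smallskip
\textit{A short geodesic.} The surface $S$ is obtained by attaching the disc $\overline W$ to $A$ along a closed curve $\gamma$ of length $L$. This curve is not contractible in $A$. Indeed, a contraction would combine with $\overline W$ to give a map of degree $\pm1$ from the sphere to $S$, whereas $\pi_2(S)=0$.

As $A$ is a finite complex, the free homotopy class of $\gamma$ in $A$ contains a shortest closed curve $\gamma_0$. It is non-constant, has length $\leq2\pi$, and is contractible in $S$.

Suppose that $\gamma_0$ makes an angle $<\pi$ on one side at some point. The corresponding sector has its sides in $A$, and is too narrow to contain a sector of $W$. So near its apex it lies in $A$, and $\gamma_0$ can be shortened within $A$, which is absurd. Hence $\gamma_0$ is a closed geodesic of $(S,g)$, contrary to the hypothesis of part 1) of Theorem~\ref{thm:main}. This completes the proof of Proposition~\ref{prop:compact}. \qed

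\end{document}
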